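\documentclass[12pt,a4paper]{amsart}
\usepackage{latexsym,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\An}{{\mathcal{A}}}
\newcommand{\1}{{\boldsymbol{1}}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lip}{{\mathrm{Lip}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}[section]

\title[Poisson processes for visits to balls]
{Poisson processes for visits to balls in non-conformal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian
manifold and let $\mu$ be an ergodic measure of positive entropy. We
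prove that, for $\mu$-almost every $x$ and every $\kappa>1$, the
annulus of radius $r$ and width $r^{\kappa}$ about $x$ carries a
vanishing proportion of the mass of the ball $B(x,r)$ as $r\to0$. No
radii are excluded. If $\mu$ also mixes exponentially fast to all
orders, the rescaled times of visit to $B(x,r)$ converge in law to a
Poisson point process. This applies to the equilibrium state of every
H\"older potential on a mixing basic set or expanding repeller, in any
dimension, with no conformality, bunching or dimension assumption.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent A chaotic orbit is expected to visit a small set at times
which, divided by the mean waiting time, resemble a Poisson point
process. For Gibbs measures the theory goes back to Pitskel~\cite{Pit}
and Hirata~\cite{Hir}; the latter formulates his theorem for
neighbourhoods of a point in an Axiom~A basic set and works in the
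symbolic model. On a manifold the natural targets are metric balls.
Mixing estimates apply to a ball only after it has been approximated by
cylinders or by a regular function, so one needs to know that a thin
neighbourhood of the boundary sphere is light compared with the ball.
This is clear for volume, and it has been proved or circumvented for
several classes of smooth and SRB measures, see for
instance~\cite{CC,DGS,Dol,HW,PS}. For general invariant measures it is
usually a hypothesis, as in the survey~\cite{Sau}.

The problem is therefore the following. Take the equilibrium state of a
H\"older potential on a uniformly hyperbolic set or an expanding
repeller, and a typical centre $x$. Do the visits to $B(x,r)$ obey the
Poisson law as $r$ tends to zero through \emph{all} values? The
difficulty is that a singular measure might concentrate near a sequence
of spheres about $x$. The closest result we know is due to Pawelec,
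Urba\'nski and Zdunik~\cite{PUZ}. They rule this out for conformal
iterated function systems, and obtain the exponential law along all
radii for large classes of conformal maps. For non-conformal systems
they obtain it along a set of radii whose relative Lebesgue measure
tends to one. To our knowledge the non-conformal problem has remained
open.

Our starting point is the paper of Chazottes, Coelho and
Collet~\cite{CCC}. There the target consists of the points whose orbits
stay for a long time in a proper subsystem. Its mass is computed by
iterating a transfer operator restricted by an indicator function, and
is exponentially small because this operator loses mass. We apply the
same idea to the \emph{boundary} of the target. A point close to a
small sphere must avoid a hole of definite size at a positive
proportion of the times in a window of length comparable to
$\log(1/r)$. It thus stays in a subsystem, which now depends on time,
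and a product of restricted transfer operators bounds the mass of such
points.

We prove that for every ergodic measure $\mu$ of positive entropy of a
$C^{1+\alpha}$ diffeomorphism, or on a $C^{1+\alpha}$ expanding
repeller,
\[
 \lim_{r\to0}\,
 \frac{\mu(B(x,r+r^{\kappa}))}{\mu(B(x,r-r^{\kappa}))}\;=\;1
\]
for $\mu$-almost every $x$ and all $\kappa>1$
(Theorem~\ref{thm:annuli}). Neither mixing nor hyperbolicity of the
measure is required. With exponential mixing of all orders, the Poisson
law follows along all radii (Theorem~\ref{thm:poisson}), and this
answers the question above. We do not obtain a rate of convergence.

Conformality can be dispensed with because only scales slightly below
$r$ are needed. At those scales the unstable conditional measures are
very close to measures on a linear subspace of a single Oseledets
space, and the curvature of a sphere of radius $r$ is much larger than
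the error. The passage from holes at many scales to power decay is
familiar from the study of friendly and quasi-decaying
measures~\cite{DFSU,KLW}. The linear approximation is a first-order
version of non-stationary normal forms~\cite{KS}; we prove what we need
directly.

Section~\ref{sec:moments} gives two hypotheses (H.1-2) which imply
convergence to a Poisson process. Section~\ref{sec:partitions}
introduces the partitions and the restricted operators. In
Section~\ref{sec:limit} we prove~(H.1) and derive the limit laws. The
moment computation and the linear approximation are carried out in the
appendices.

\section{Factorial Moments Technique}
\label{sec:moments}
Throughout, $M$ is a compact smooth Riemannian manifold of dimension
$d$, and $B(x,r)$ is the closed ball for the Riemannian distance
$d(\cdot,\cdot)$. In this section $f\colon M\to M$ is Lipschitz and
$\mu$ is an invariant Borel probability measure without atoms. For $x$
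in the support of $\mu$, the process of visits to $B(x,r)$ is
\[
 \tau_{x,r}(y)\;=\;\sum_{k>0}\,\1_{B(x,r)}(f^{k}y)\,
 \delta_{k\mu(B(x,r))}\;.
\]
We write $\|g\|_{\Lip}$ for the sum of the supremum norm and the
Lipschitz constant of $g$, and consider two conditions.

\medskip
\noindent{\bf H.1} (Thin Annuli Property)
For $\mu$-almost every $x$,
\[
 \lim_{r\to0}\,\frac{\mu(B(x,r+r^{2}))}{\mu(B(x,r-r^{2}))}\;=\;1\;.
\]

\noindent{\bf H.2} (Exponential Mixing of All Orders)
For every $k\geq2$ there are $C_{k}>0$ and $0<\theta_{k}<1$ such that,
for all Lipschitz functions $g_{i}$ and integers
$0\leq n_{1}<\cdots<n_{k}$,
\[
 \Big|\int\prod_{i=1}^{k}g_{i}\circ f^{n_{i}}\,d\mu
 -\prod_{i=1}^{k}\int g_{i}\,d\mu\Big|\;\leq\;
 C_{k}\,\theta_{k}^{\,\min_{i}(n_{i+1}-n_{i})}
 \prod_{i=1}^{k}\|g_{i}\|_{\Lip}\;.
\]

\begin{theorem}
Under (H.1-2), for $\mu$-almost every $x$ the process $\tau_{x,r}$
converges in law, as $r\to0$, to the Poisson point process of
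parameter~$1$. This holds when $y$ has law $\mu$, and also when $y$ has
law $\mu(\,\cdot\,|\,B(x,r))$.
\label{thm:general}
\end{theorem}

Reductions of this kind are known, see~\cite{DFL,Sau}. In
Appendix~\ref{app:moments} we prove this one by the cluster
decomposition of moments used in~\cite{CCC}. We shall also need the
following standard estimates, valid for any Borel probability measure
(compare~\cite{BS}).

\begin{lemma}
There is $K>0$ such that, for every Borel set $Z$ and $0<\rho\leq1$,
\begin{equation}
 \int\frac{\mu(Z\cap B(x,4\rho))}{\mu(B(x,\rho))}\,d\mu(x)
 \;\leq\;K\mu(Z)\;.
 \label{eq:cover}
\end{equation}
Moreover, for $\mu$-almost every $x$ and all small $r$,
\begin{equation}
 \mu(B(x,2r))\leq\big(2\log_{2}\tfrac1r\big)^{2}\mu(B(x,r))
 \quad\mbox{and}\quad \mu(B(x,r))\geq r^{d+1}.
 \label{eq:doubling}
\end{equation}
\label{lem:cover}
\end{lemma}
\begin{proof}
If $S$ has diameter at most $\rho$, then
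$\int_{S}\mu(B(x,\rho))^{-1}d\mu(x)\leq1$. A ball of radius $4\rho$ is
covered by a bounded number of such sets, so~(\ref{eq:cover}) follows
from Fubini's theorem. Likewise
$\int\mu(B(x,\rho))^{-1}d\mu(x)=O(\rho^{-d})$. Take $Z=M$ and
$\rho=2^{-j}$. By Markov's inequality and the Borel-Cantelli lemma, for
almost every $x$ and large $j$ we have
$\mu(B(x,4\rho))\leq j^{2}\mu(B(x,\rho))$ and
$\mu(B(x,\rho))\geq\rho^{d+1/2}$. Choosing $j$ with
$\rho\leq r\leq2\rho$ gives~(\ref{eq:doubling}).
\end{proof}

\section{Expanding Partitions and Restricted Transfer Operators}
\label{sec:partitions}
From now on $f\colon M\to M$ is of class $C^{1+\alpha}$,
$0<\alpha\leq1$, and $\mu$ is ergodic with
$\int\log|\det Df|\,d\mu>-\infty$. Consider an invertible ergodic
system $(\Omega,\Prob,\sigma)$ on a Lebesgue space and a measurable map
$\pi\colon\Omega\to M$ with $\pi\circ\sigma=f\circ\pi$ and
$\pi_{*}\Prob=\mu$. Put $y_{k}(\omega)=\pi(\sigma^{k}\omega)$ for
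$k\in\mathbb Z$. Given a measurable partition $\xi$ of $\Omega$, let
$\Prob_{\omega}$ be the conditional measure on the atom $\xi(\omega)$,
let $\xi_{n}=\sigma^{-n}\xi$, and let $\F_{n}$ be the $\sigma$-algebra
of $\xi_{n}$. Relations between measurable sets are understood modulo
null sets.

Call $t>0$ \emph{admissible} if, for almost every $\omega$, there is
$C(\omega)<\infty$ such that
\begin{equation}
 d(y_{-k}(\omega),y_{-k}(\omega'))\;\leq\;C(\omega)\,e^{-tk}
 \label{eq:admissible}
\end{equation}
for all $k\geq0$ and $\Prob_{\omega}$-almost every $\omega'$. We say
that $\mu$ has an \emph{expanding partition} if the above objects can
be chosen so that
\begin{itemize}
\item[(P.1)] $\xi_{1}$ refines $\xi$, and
$\Prob_{\omega}(\xi_{1}(\omega))>0$ almost everywhere;
\item[(P.2)] some $t>0$ is admissible;
\item[(P.3)] $\pi$ is not $\F_{0}$-measurable.
\end{itemize}
By (P.1), almost every atom of $\xi$ is a countable union of atoms of
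$\xi_{m}$ of positive conditional measure, for each $m\geq1$. Note also
that $\mu$ has no atoms: otherwise it would sit on a periodic orbit,
and (P.2) would contradict (P.3).

There are two classical sources of expanding partitions. The first is
an ergodic measure of positive entropy of a $C^{1+\alpha}$
diffeomorphism. Take $\Omega=M$ and the increasing partition
subordinate to unstable manifolds constructed in~\cite{LS}
and~\cite[\S3.1]{LY}. Each of its atoms lies in an iterate of a Pesin
local unstable disc, which gives (P.2). It satisfies
\[
 -\int\log\Prob_{\omega}(\xi_{1}(\omega))\,d\Prob(\omega)
 \;=\;h_{\mu}(f)\;,
\]
by~\cite[Corollary~5.3]{LY}, extended from $C^{2}$ to $C^{1+\alpha}$
in~\cite{Bro}. Since $0<h_{\mu}(f)<\infty$, (P.1) and (P.3) follow.

The second is an ergodic measure of positive entropy on a basic set of
an Axiom~A diffeomorphism or on an expanding repeller. A Markov
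partition gives a H\"older map $\pi$ from a two-sided shift of finite
type onto this set~\cite{Bow,Rue}; for a repeller, $\pi$ depends only
on the non-negative coordinates. Let $\Prob$ be an ergodic lift of
$\mu$, and let $\xi$ be the partition according to the coordinates
$(\omega_{i})_{i\leq0}$. Then (P.1) holds because the alphabet is
finite, and (P.2) because $\pi$ is H\"older. If $\pi$ were
$\F_{0}$-measurable, then $\pi=f^{k}\circ\pi\circ\sigma^{-k}$ would be
$\F_{-k}$-measurable for every $k$. It would thus be measurable for the
Pinsker $\sigma$-algebra, and $\mu$ would have zero entropy. This
gives~(P.3).

In the symbolic case, conditioning from $\F_{n+m}$ to $\F_{n}$ sums
over the continuations of a given past by $m$ symbols, with their
conditional weights. It is the $m$-th power of a normalised transfer
operator. In general, given a measurable set $E\subseteq\Omega$, put
\[
 D_{n}\;=\;\{\Prob(E\,|\,\F_{n})>0\}\;.
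\]
These sets decrease with $n$ and contain $E$. For a fixed $m\geq1$,
define the \emph{restricted transfer operators}
\[
 \L_{n}\psi\;=\;\Exp(\psi\cdot\1_{D_{n+m}}\,|\,\F_{n})\;.
\]
They play the role of the operator
$\psi\mapsto\L_{\varphi}(\psi\,\1_{\Delta})$ of~\cite{CCC}. The next
result replaces the strict inequality between the pressure of the
subsystem and that of the whole system.

\begin{proposition}
Let $G\in\F_{0}$, let $0<p<1$, and let $I$ be a finite interval of
integers with least element $n_{*}$. Suppose that $\L_{n}\1\leq1-p$ on
$\sigma^{-n}G$ for every $n\in I$. Put
$S=\sum_{n\in I}\1_{G}\circ\sigma^{n}$. Then, for all
$U\in\F_{n_{*}}$ and $s>0$,
\[
 \Prob(U\cap E\cap\{S\geq s\})\;\leq\;m\,(1-p)^{s/m}\,\Prob(U)\;.
\]
\label{prop:escape}
\end{proposition}
\begin{proof}
The weight $w_{n}=(1-p)^{-\1_{G}\circ\sigma^{n}}$ is
$\F_{n}$-measurable, and $w_{n}\L_{n}\1\leq1$ for $n\in I$. Let
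$n_{0}<\cdots<n_{J}$ be the elements of $I$ in one residue class modulo
$m$. Successive conditioning gives
\[
 \Exp\Big(\prod_{j=0}^{J}w_{n_{j}}\1_{D_{n_{j}+m}}\,\Big|\,
 \F_{n_{0}}\Big)\;=\;
 w_{n_{0}}\L_{n_{0}}\big(\cdots w_{n_{J}}\L_{n_{J}}\1\big)\;\leq\;1\;.
\]
On $E$ all the indicators equal $1$. If $S\geq s$, one of the $m$
classes contains at least $s/m$ visits to $G$, and its product of
weights is at least $(1-p)^{-s/m}$. Integrate over $U$, apply Markov's
inequality and sum over the classes.
\end{proof}

To find holes we need to know the shape of the atoms. Let
$A_{\omega}^{k}$, $k\in\mathbb Z$, be the cocycle generated by
$A_{\omega}=D_{\pi\omega}f$, and let $E_{\chi}(\omega)$ be the
Oseledets space of an exponent $\chi$. For each $\epsilon>0$ there is a
finite measurable function $C$ such that
\begin{equation}
 C(\omega)^{-1}e^{-(\chi+\epsilon)k}|v|\;\leq\;|A_{\omega}^{-k}v|
 \;\leq\;C(\omega)\,e^{-(\chi-\epsilon)k}|v|
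 \label{eq:oseledets}
\end{equation}
for $v\in E_{\chi}(\omega)$ and $k\geq0$. The following result is
proved in Appendix~\ref{app:linear}.

\begin{proposition}
Suppose $\mu$ has an expanding partition. There are a Lyapunov exponent
$\chi>0$, a number $\beta>0$, a finite measurable function $C$, and
maps $L_{\omega}\colon\xi(\omega)\to E_{\chi}(\omega)$, measurable in
both variables, with the following properties for almost every
$\omega$.
\begin{itemize}
\item[(i)] For $\Prob_{\omega}$-almost every $\omega'$ we have
$|L_{\omega}(\omega')|\leq C(\omega)$ and, for $k\geq C(\omega)$,
$y_{-k}(\omega')=\exp_{y_{-k}(\omega)}(u_{k})$ with
\[
 |u_{k}-A_{\omega}^{-k}L_{\omega}(\omega')|\;\leq\;
 C(\omega)\,e^{-(\chi+\beta)k}\;.
\]
\item[(ii)] Off a $\Prob_{\omega}$-null set, $L_{\omega}$ is a uniform
limit of functions $F_{k}\circ y_{-k}$ with each $F_{k}$ Lipschitz.
\item[(iii)]
$L_{\sigma\omega}(\sigma\omega')=A_{\omega}L_{\omega}(\omega')$ for
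$\Prob_{\omega}$-almost every $\omega'\in\xi_{1}(\omega)$.
\end{itemize}
Moreover, for a set of $\omega$ of positive measure, $L_{\omega}$ does
not vanish $\Prob_{\omega}$-almost everywhere.
\label{prop:linear}
\end{proposition}

Let $\Sigma(\omega)$ be the support of the law of $L_{\omega}$ under
$\Prob_{\omega}$, a compact set, and let $V(\omega)$ be its linear
span. The measure $\sigma^{-1}_{*}\Prob_{\sigma\omega}$ is the
normalised restriction of $\Prob_{\omega}$ to $\xi_{1}(\omega)$. Hence
(iii) gives $A_{\omega}^{-1}\Sigma(\sigma\omega)\subseteq\Sigma(\omega)$,
and so $\dim V(\sigma\omega)\leq\dim V(\omega)$. By ergodicity this
dimension is almost everywhere constant, and it is positive by the last
assertion of the proposition. Therefore, for all $n\geq0$,
\begin{equation}
 A_{\sigma^{n}\omega}^{-n}\Sigma(\sigma^{n}\omega)\subseteq
 \Sigma(\omega)\;,\qquad
 A_{\sigma^{n}\omega}^{-n}V(\sigma^{n}\omega)=V(\omega)\neq\{0\}\;.
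 \label{eq:equivariance}
\end{equation}

\section{Limit laws for smooth systems}
\label{sec:limit}
We assume that $\mu$ has an expanding partition and keep the notation
of Proposition~\ref{prop:linear}. In the coordinate $L_{\omega}$, the
squared distance to a point is close to a convex polynomial of degree
at most two. We first show that no such polynomial is constant on
$\Sigma(\omega)$, apart from the constants.

Let $\K(\omega)$ be the cone of functions $q=\ell+Q$ on $V(\omega)$,
where $\ell$ is linear and $Q$ is a non-negative quadratic form. Put
$\|q\|=\|\ell\|+\|Q\|$, the last two norms being suprema over the unit
ball of $V(\omega)$.

\begin{lemma}
For almost every $\omega$ there is $c(\omega)>0$ such that
\[
 \max_{\Sigma(\omega)}q-\min_{\Sigma(\omega)}q\;\geq\;
 c(\omega)\,\|q\|\qquad\mbox{for all }q\in\K(\omega)\;.
\]
\label{lem:quadric}
\end{lemma}
\begin{proof}
The set $\{q\in\K(\omega)\colon\|q\|=1\}$ is compact. It is therefore
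enough to show that $q=\ell+Q$ is zero whenever it is constant on
$\Sigma(\omega)$.

Fix $0<\epsilon<\chi/3$. Since $\Sigma(\omega)$ is compact and spans
$V(\omega)$, we can enlarge the function $C$ in~(\ref{eq:oseledets}) so
that $\Sigma(\omega)$ lies in the ball of radius $C(\omega)$ and
$\max_{\Sigma(\omega)}|\ell'|\geq\|\ell'\|/C(\omega)$ for every linear
form $\ell'$ on $V(\omega)$. By recurrence there is $C_{1}$ such that
$C(\sigma^{n}\omega)\leq C_{1}$ for infinitely many $n\geq0$. For these
$n$, the subset
$\Sigma_{n}=A_{\sigma^{n}\omega}^{-n}\Sigma(\sigma^{n}\omega)$ of
$\Sigma(\omega)$ lies in the ball of radius
$C_{1}^{2}e^{-(\chi-\epsilon)n}$. Hence $0\in\Sigma(\omega)$, and $q$
vanishes on $\Sigma(\omega)$.

By~(\ref{eq:oseledets}) and~(\ref{eq:equivariance}), the form
$\ell\circ A_{\sigma^{n}\omega}^{-n}$ has norm at least
$C_{1}^{-1}e^{-(\chi+\epsilon)n}\|\ell\|$ on $V(\sigma^{n}\omega)$.
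Thus some $w\in\Sigma_{n}$ satisfies
\[
 C_{1}^{-2}e^{-(\chi+\epsilon)n}\|\ell\|\;\leq\;|\ell(w)|\;=\;Q(w)
 \;\leq\;C_{1}^{4}\,e^{-2(\chi-\epsilon)n}\|Q\|\;.
\]
Letting $n\to\infty$ gives $\ell=0$. Then $Q$ vanishes on
$\Sigma(\omega)$. The zero set of a non-negative form is a subspace, so
$Q=0$.
\end{proof}

\begin{lemma}
For almost every $\omega$ there are $m\geq1$ and $0<p<1$ with the
following property. For every $q\in\K(\omega)$ and $t\in\R$, there is a
union $H$ of atoms of $\xi_{m}$ such that $\Prob_{\omega}(H)\geq p$ and
\[
 |q(L_{\omega})-t|\;\geq\;p\,\|q\|\qquad
 \Prob_{\omega}\mbox{-almost everywhere on }H\;.
\]
\label{lem:holes}
\end{lemma}
\begin{proof}
For $\Prob_{\omega}$-almost every $\omega'$, the function $C$
of~(\ref{eq:admissible}) is bounded along a subsequence of the orbit
$(\sigma^{m}\omega')_{m\geq0}$. Applying~(\ref{eq:admissible}) at these
points, we see that for each fixed $k$ the essential diameter of
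$y_{-k}(\xi_{m}(\omega'))$ decreases to zero as $m\to\infty$. By
Proposition~\ref{prop:linear}\,(ii), so does that of
$L_{\omega}(\xi_{m}(\omega'))$.

Let $R\geq1$ bound the norms of the points of $\Sigma(\omega)$, and put
$\eta=c(\omega)/(24R)$. Choose a finite $\eta$-net
$v_{1},\ldots,v_{J}$ in $\Sigma(\omega)$. Each set
$\{|L_{\omega}-v_{i}|<\eta\}$ has positive $\Prob_{\omega}$-measure.
Hence, for large $m$, there are atoms $H_{1},\ldots,H_{J}$ of
$\xi_{m}$, of positive $\Prob_{\omega}$-measure, such that
$|L_{\omega}-v_{i}|\leq2\eta$ almost everywhere on $H_{i}$.

Given $q$ and $t$, Lemma~\ref{lem:quadric} provides
$v\in\Sigma(\omega)$ with $|q(v)-t|\geq c(\omega)\|q\|/2$. Choose $i$
with $|v-v_{i}|\leq\eta$. The function $q$ has Lipschitz constant at
most $2R\|q\|$ on $\Sigma(\omega)$, so
$|q(L_{\omega})-t|\geq c(\omega)\|q\|/4$ almost everywhere on $H_{i}$.
Take for $p$ the least of the numbers $1/2$, $c(\omega)/4$ and
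$\Prob_{\omega}(H_{i})$, $1\leq i\leq J$.
\end{proof}

The conclusion persists when $m$ is increased or $p$ is decreased.
These constants can be chosen measurably in $\omega$, since countably
many balls and sub-atoms suffice in the construction.

Now fix $\kappa>1$. Choose first $\delta>0$ and then
$0<\epsilon<\beta$ so small that
\begin{align}
 (\chi-\epsilon)(1+\delta)&>\chi\;,\label{eq:c1}\\
 (\chi+2\epsilon-\beta)(1+3\delta)&<\chi\;,\label{eq:c2}\\
 2(\chi+\epsilon)(1+3\delta)&<(1+\kappa)\chi\;.\label{eq:c3}
\end{align}
There is a set $G_{0}$ of positive measure on which
(\ref{eq:oseledets}), Proposition~\ref{prop:linear}\,(i) and
Lemma~\ref{lem:holes} hold with common constants $C\geq1$, $m$ and $p$.
The set
\[
 G\;=\;\{\omega\colon\Prob_{\omega}(G_{0})>0\}
\]
belongs to $\F_{0}$ and has positive measure. For $x\in M$ and $r>0$,
put
\[
 \An(x,r)=\{z\colon|d(x,z)-r|\leq r^{\kappa}\}\;,\qquad
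 N=\chi^{-1}\log(1/r)\;.
\]
Let $D_{n}$ and $\L_{n}$ be associated with $E=\pi^{-1}\An(x,r)$ and
the above $m$.

\begin{lemma}
There is $r_{0}>0$ such that, for all $x\in M$, $r<r_{0}$ and
$(1+\delta)N\leq n\leq(1+3\delta)N$, we have
\[
 \Prob(\pi^{-1}B(x,2r)\,|\,\F_{n})=1\qquad\mbox{and}\qquad
 \L_{n}\1\leq1-p
\]
almost everywhere on $D_{n}\cap\sigma^{-n}G$.
\label{lem:loss}
\end{lemma}
\begin{proof}
An atom of $\xi_{n}$ in $D_{n}\cap\sigma^{-n}G$ has the form
$\sigma^{-n}\xi(\omega)$ with $\omega\in G_{0}$, and its conditional
measure is $\sigma^{-n}_{*}\Prob_{\omega}$. Put $y=y_{-n}(\omega)$. For
$\Prob_{\omega}$-almost every $\omega'$, write
\[
 \pi(\sigma^{-n}\omega')=\exp_{y}(u)\;,\qquad
 w=A_{\omega}^{-n}L_{\omega}(\omega')\;,
\]
as in Proposition~\ref{prop:linear}\,(i). Let $a$ be the norm of
$A_{\omega}^{-n}$ restricted to $V(\omega)$. Then
\begin{equation}
\begin{gathered}
 C^{-1}e^{-(\chi+\epsilon)n}\leq a\leq Ce^{-(\chi-\epsilon)n}\;,\\
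 |w|\leq Ca\;,\qquad |u-w|\leq Ce^{-(\chi+\beta)n}\;.
\end{gathered}
\label{eq:sizes}
\end{equation}
All the estimates below, as $r\to0$, are uniform in $x$, $n$, $\omega$
and $\omega'$. Since $\epsilon<\beta$ we have $|u-w|=o(a)$, and
(\ref{eq:c1}) gives $a=o(r)$. So the atom projects, up to a null set,
into a ball of radius $o(r)$ about $y$. It gives positive mass to $E$,
hence $y$ and this projection lie in $B(x,2r)$. This is the first
assertion.

Let $\varphi=d(x,\cdot)^{2}$. Its differential $\ell$ at $y$ has norm
at most $4r$. On $B(x,3r)$ its Hessian is twice the metric tensor, up
to $O(r^{2})$. Taylor's formula along the geodesic
$s\mapsto\exp_{y}(su)$ gives
\[
 \varphi(\exp_{y}u)\;=\;\varphi(y)+\ell(u)+(1+O(r^{2}))\,|u|^{2}\;.
\]
Define $q\in\K(\omega)$ by
\[
 q(v)\;=\;\ell(A_{\omega}^{-n}v)+|A_{\omega}^{-n}v|^{2}\;.
\]
Its quadratic part has norm $a^{2}$, so $\|q\|\geq a^{2}$. We have
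$|u|^{2}=|w|^{2}+o(a^{2})$. By~(\ref{eq:sizes}) and~(\ref{eq:c2}),
\[
 a^{-2}\,|\ell(u)-\ell(w)|\;\leq\;
 4C^{3}e^{-\chi N+(\chi+2\epsilon-\beta)n}\;=\;o(1)\;.
\]
Consequently
\begin{equation}
 \varphi(\exp_{y}u)\;=\;\varphi(y)+q(L_{\omega}(\omega'))+o(\|q\|)\;.
 \label{eq:taylor}
\end{equation}
On the annulus $\An(x,r)$ we have
$|\varphi-r^{2}|\leq3r^{1+\kappa}$, and $r^{1+\kappa}=o(a^{2})$
by~(\ref{eq:c3}).

Apply Lemma~\ref{lem:holes} to $q$ and $t=r^{2}-\varphi(y)$. For small
$r$, (\ref{eq:taylor}) shows that almost everywhere on the resulting
set $H$,
\[
 |\varphi(\exp_{y}u)-r^{2}|\;\geq\;p\,\|q\|/2\;>\;3r^{1+\kappa}\;.
\]
Thus $\sigma^{-n}H$ is a union of atoms of $\xi_{n+m}$ which give no
mass to $E$. It is disjoint from $D_{n+m}$ and has conditional measure
at least $p$, which proves the second assertion.
\end{proof}

We can now establish~(H.1), for every exponent $\kappa>1$.

\begin{theorem}
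Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$ and let $\mu$ be an
ergodic measure of positive entropy. More generally, let $\mu$ be any
measure with an expanding partition. Then, for $\mu$-almost every $x$
and every $\kappa>1$,
\[
 \lim_{r\to0}\,
 \frac{\mu(B(x,r+r^{\kappa}))}{\mu(B(x,r-r^{\kappa}))}\;=\;1\;.
\]
\label{thm:annuli}
\end{theorem}
\begin{proof}
The annuli shrink as $\kappa$ grows, so it suffices to treat a sequence
of exponents decreasing to $1$, one at a time. Fix $\kappa$ and keep
the above notation. Consider the intervals of integers
\[
 I_{1}(N)=[(1+\delta)N,(1+2\delta)N)\;,\qquad
 I_{2}(N)=[(1+2\delta)N,(1+3\delta)N]\;.
\]
Let $Y_{J}$ be the set of $\omega$ such that, for every real $N\geq J$,
each of these intervals contains at least $\delta N\Prob(G)/2$ times
$n$ with $\sigma^{n}\omega\in G$. By Birkhoff's theorem, $Y_{J}$
increases to a set of full measure as $J\to\infty$.

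Take $r<r_{0}$ with $N\geq J$, let $n_{*}$ be the least element of
$I_{2}(N)$, and put
\[
 U=\{\Prob(\pi^{-1}B(x,2r)\,|\,\F_{n_{*}})=1\}\;.
\]
Clearly $\Prob(U)\leq\mu(B(x,2r))$. A point of $E\cap Y_{J}$ visits $G$
at some time in $I_{1}(N)$, so the first assertion of
Lemma~\ref{lem:loss} gives $E\cap Y_{J}\subseteq U$. Since $\L_{n}\1$
vanishes off $D_{n}$, the second assertion allows us to apply
Proposition~\ref{prop:escape} with $I=I_{2}(N)$. We obtain
\[
 \Prob(E\cap Y_{J})\;\leq\;m\,r^{\gamma}\,\mu(B(x,2r))\;,\qquad
 \gamma=\frac{\delta\,\Prob(G)\,|\log(1-p)|}{2m\chi}>0\;.
\]

Define $h_{J}\colon M\to[0,1]$ by
$h_{J}\circ\pi=\Prob(Y_{J}^{c}\,|\,\pi)$. These functions decrease to
zero $\mu$-almost everywhere, and
\[
 \mu(\An(x,r))\;\leq\;m\,r^{\gamma}\,\mu(B(x,2r))
 +\int_{B(x,r+r^{\kappa})}h_{J}\,d\mu\;.
\]
Divide by $\mu(B(x,r+r^{\kappa}))$ and let $r\to0$. For almost every
$x$, the first term tends to zero by~(\ref{eq:doubling}). The second
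tends to $h_{J}(x)$ by the Lebesgue-Besicovitch differentiation
theorem, which holds for every Radon measure on a compact Riemannian
manifold~\cite[\S\S2.8--2.9]{Fed}. Letting $J\to\infty$, we find that
$\mu(\An(x,r))=o(\mu(B(x,r+r^{\kappa})))$. Since $\An(x,r)$ contains
$B(x,r+r^{\kappa})\setminus B(x,r-r^{\kappa})$, the theorem follows.
\end{proof}

Combining this with Theorem~\ref{thm:general} gives the limit law.

\begin{theorem}
Let $(f,\mu)$ be as in Theorem~\ref{thm:annuli} and satisfy (H.2).
Then, for $\mu$-almost every $x$, the process $\tau_{x,r}$ converges in
law as $r\to0$ to the Poisson point process of parameter~$1$, both
under $\mu$ and under $\mu(\,\cdot\,|\,B(x,r))$.
\label{thm:poisson}
\end{theorem}

\bigskip

{\bf An application}. Let $\Lambda$ be a topologically mixing basic set
of a $C^{1+\alpha}$ Axiom~A diffeomorphism, or a topologically mixing
expanding repeller of a $C^{1+\alpha}$ map, not reduced to a point. Let
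$\mu$ be the equilibrium state of a H\"older potential on $\Lambda$. It
has positive entropy and is the image, under the coding of
Section~\ref{sec:partitions}, of a Gibbs measure $\Prob$ on a mixing
shift of finite type~\cite{Bow,Rue}. In particular it has an expanding
partition.

For some $K>0$ and $0<\theta<1$, the Gibbs measure satisfies
\[
 |\Prob(Z\cap Z')-\Prob(Z)\Prob(Z')|\;\leq\;
 K\theta^{\,b}\,\Prob(Z)\Prob(Z')
\]
whenever $Z$ and $Z'$ are cylinders on two intervals of coordinates at
distance~$b$ \cite[Chapter~1]{Bow}. To check (H.2), let $b$ be the
smallest gap $n_{i+1}-n_{i}$ and replace each $g_{i}\circ\pi$ by a
function of the coordinates in $[-b/3,b/3]$. The error is
$\|g_{i}\|_{\Lip}$ times a quantity exponentially small in $b$. Then
apply the above inequality $k-1$ times. Hence
Theorem~\ref{thm:poisson} holds for $\mu$, which settles the problem
stated in the Introduction.

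The theorem is not limited to uniformly hyperbolic systems. For
example, take an automorphism of positive entropy of a compact K\"ahler
manifold, with simple action on cohomology. Bianchi and Dinh~\cite{BD}
proved (H.2) for its measure of maximal entropy, so the Poisson law
holds there too.

In all these cases one also gets the law of the closest approach to a
typical point $x$. Given $t>0$, let $r_{n}$ be the least radius with
$\mu(B(x,r_{n}))\geq t/n$. Theorem~\ref{thm:annuli} shows that
$n\mu(B(x,r_{n}))\to t$. Theorem~\ref{thm:poisson} then gives
\[
 \lim_{n\to\infty}\,\mu\Big\{y\colon
 \min_{1\leq k\leq n}d(f^{k}y,x)>r_{n}\Big\}\;=\;e^{-t}\;,
\]
with no passage to a subsequence.

\appendix
\section{Convergence of the Moments}
\label{app:moments}
We work under the hypotheses of Theorem~\ref{thm:general}. Let
$\Gamma\geq2$ be a Lipschitz constant for $f$. A function of $r$ is
called \emph{negligible} if it is $O((\log1/r)^{-s})$ as $r\to0$, for
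every $s>0$.

\begin{alemma}
The functions
\[
 \Theta(r)=\sup_{y}\mu(B(y,r))\;,\qquad
 R(r)=\sup_{q\geq1}\mu\{y\colon d(f^{q}y,y)\leq r\}
\]
are negligible.
\label{lem:small}
\end{alemma}
\begin{proof}
Bounding indicators by Lipschitz functions in (H.2), we get, with
$\theta=\theta_{2}$,
\begin{equation}
\begin{split}
 \mu(B(y,\rho)&\cap f^{-q}B(z,\rho))\\
 &\leq\;\mu(B(y,2\rho))\,\mu(B(z,2\rho))+O(\rho^{-2}\theta^{q})\;.
\end{split}
\label{eq:two}
\end{equation}
Let $t=\lfloor\log(1/r)/(8\log\Gamma)\rfloor$, so that
$\Gamma^{2t}r\leq r^{3/4}$. Since $\theta^{t}$ is bounded by a constant
times a positive power of $r$, there are $0<a<1/2$ and $b>0$ such that
$\rho=r^{a}$ satisfies $\rho^{-d-2}\theta^{t}=O(r^{2b})$.

The ball $B(y,r)$ is contained in
$B(y,\rho)\cap f^{-t}B(f^{t}y,\rho)$. Hence, for small $r$,
\[
 \Theta(r)\;\leq\;\Theta(r^{a/2})^{2}+r^{b}\;.
\]
As $\mu$ has no atoms, we can fix a small $r_{1}$ with
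$\Theta(r_{1})\leq1/4$ and $r_{1}^{b}\leq1/8$. By induction on
$i\geq0$,
\[
 \Theta\big(r_{1}^{(2/a)^{i}}\big)\;\leq\;2^{-2^{i}-1}\;.
\]
Since $\Theta$ is monotone, it is negligible.

Suppose now that $d(f^{q}y,y)\leq r$. If $q\geq t$, put $q'=q$.
Otherwise let $q'$ be a multiple of $q$ in $[t,2t]$; the triangle
inequality then gives $d(f^{q'}y,y)\leq\Gamma^{2t}r$. In both cases
$q'\geq t$ and $d(f^{q'}y,y)\leq\rho$. Take a maximal $\rho$-separated
subset of $M$. It has $O(\rho^{-d})$ points $z$, the balls
$B(z,4\rho)$ have bounded overlap, and $y$ lies in one of the sets
$B(z,2\rho)\cap f^{-q'}B(z,2\rho)$. Summing~(\ref{eq:two}) over $z$
gives $R(r)=O(\Theta(4r^{a})+r^{2b})$.
\end{proof}

\begin{alemma}
For $\mu$-almost every $x$ and every $s>0$, the function
\[
 \max_{1\leq q\leq(\log1/r)^{s}}\,
 \frac{\mu(B(x,2r)\cap f^{-q}B(x,2r))}{\mu(B(x,r))}
\]
is negligible.
\label{lem:short}
\end{alemma}
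\begin{proof}
We may take $s$ to be an integer. Let $\rho=2^{-j}$, and let $Z_{j}$ be
the set of $y$ with $d(f^{q}y,y)\leq8\rho$ for some
$1\leq q\leq j^{s}$. For $\rho\leq r\leq2\rho$, the quantity in the
statement is at most
\[
 X_{j}(x)\;=\;\frac{\mu(Z_{j}\cap B(x,4\rho))}{\mu(B(x,\rho))}\;.
\]
By~(\ref{eq:cover}), $\int X_{j}\,d\mu\leq Kj^{s}R(8\rho)$.
Lemma~\ref{lem:small} then shows that $\sum_{j}j^{s'}X_{j}$ is
integrable, hence finite almost everywhere, for every integer $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $x$ satisfying (H.1), (\ref{eq:doubling}) and
Lemma~\ref{lem:short}. Put $B=B(x,r)$ and $c=\mu(B)$. Let
$g\colon[0,\infty)\to[0,1]$ be continuous with support in $[0,T]$. For
$k\geq1$ and a function $\psi$ on $M$, define
\[
 S_{k}(\psi)\;=\;\sum_{0<j_{1}<\cdots<j_{k}}\;
 \prod_{s=1}^{k}g(j_{s}c)\int\prod_{s=1}^{k}\psi\circ f^{j_{s}}\,d\mu\;.
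\]
We claim that
\begin{equation}
 \lim_{r\to0}S_{k}(\1_{B})\;=\;
 \frac1{k!}\Big(\int_{0}^{\infty}g(t)\,dt\Big)^{k}\;.
 \label{eq:moments}
\end{equation}
Choose functions with $\|\psi^{\pm}\|_{\Lip}\leq2r^{-2}$ and
\[
 \1_{B(x,r-r^{2})}\leq\psi^{-}\leq\1_{B}\leq\psi^{+}\leq
 \1_{B(x,r+r^{2})}\;.
\]
By (H.1), $\int\psi^{\pm}d\mu\sim c$. By monotonicity it is enough to
prove~(\ref{eq:moments}) with $\1_{B}$ replaced by $\psi=\psi^{\pm}$.

Put $\ell_{i}=(\log1/r)^{i+1}$. For each tuple $j_{1}<\cdots<j_{k}$,
let $i\in\{1,\ldots,k+1\}$ be the least index such that no gap
$j_{s+1}-j_{s}$ lies in $(\ell_{i},\ell_{i+1}]$. Cut the tuple into
clusters at the gaps larger than $\ell_{i+1}$. To a cluster with first
index $j$ attach the function $\prod\psi\circ f^{j_{s}-j}$, the product
being over the cluster. Its Lipschitz norm is $e^{O(\ell_{i})}$.
Since $\ell_{i+1}/\ell_{i}\to\infty$, (H.2) shows that
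$\int\prod_{s}\psi\circ f^{j_{s}}d\mu$ equals the product of the
integrals of the cluster functions, up to $O(e^{-\ell_{1}})$. There are
at most $(T/c)^{k}=O(r^{-k(d+1)})$ tuples to consider, so these errors
add up to $o(1)$.

Consider the tuples with $b<k$ clusters. There are
$O(c^{-b}\ell_{k+1}^{k})$ of them. Every cluster function has integral
$O(c)$. At least one cluster has two indices, and by
Lemma~\ref{lem:short} its integral is at most $c$ times a negligible
function. These tuples therefore contribute $o(1)$.

For each remaining tuple the product of the integrals is
$(\int\psi\,d\mu)^{k}\sim c^{k}$. They include all tuples whose gaps
exceed $\ell_{k+2}$, that is, all but $O(c^{1-k}\ell_{k+2})$ tuples.
Since $c\,\ell_{k+2}\to0$ by Lemma~\ref{lem:small}, convergence of
Riemann sums gives~(\ref{eq:moments}).

Now let $h\geq0$ be continuous with compact support, and take
$g=1-e^{-h}$. Then
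\[
 \exp\Big(-\int h\,d\tau_{x,r}(y)\Big)\;=\;
 \prod_{j>0}\big(1-g(jc)\,\1_{B}(f^{j}y)\big)\;.
\]
By the Bonferroni inequalities, the expectation of this product lies
between any two consecutive partial sums of
$1+\sum_{k\geq1}(-1)^{k}S_{k}(\1_{B})$. By~(\ref{eq:moments}) it
converges to $\exp(-\int(1-e^{-h})\,dt)$. This is the Laplace
functional of the Poisson process of parameter $1$, and convergence of
Laplace functionals implies convergence in law~\cite{Kal}.

Under $\mu(\,\cdot\,|\,B)$, add the index $j_{0}=0$ to every tuple,
insert the factor $\psi$ in every integral, and divide by $c$. There
are now $k$ gaps, so the index $i$ still exists. The first cluster is
pinned at $0$, which removes a factor $c^{-1}$ from each count of
tuples and compensates for the division. All the estimates and the
limit are unchanged.
\end{proof}

\section{Linear approximation of the atoms}
\label{app:linear}
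We use Lyapunov norms in the following standard form~\cite{BP}. Let
$\chi_{i}$ be the Lyapunov exponents and $E_{i}(\omega)$ the Oseledets
spaces. For every $\epsilon>0$ there are measurable norms
$\|\cdot\|_{\omega}$ on $T_{\pi\omega}M$ and a finite measurable
function $l\geq1$, with $l(\sigma^{\pm1}\omega)\leq e^{\epsilon}l(\omega)$,
such that
\begin{gather*}
 |v|\;\leq\;\|v\|_{\omega}\;\leq\;l(\omega)\,|v|\qquad
 (v\in T_{\pi\omega}M)\;,\\
 e^{\chi_{i}-\epsilon}\|v\|_{\omega}\;\leq\;
 \|A_{\omega}v\|_{\sigma\omega}\;\leq\;
 e^{\chi_{i}+\epsilon}\|v\|_{\omega}\qquad(v\in E_{i}(\omega))\;.
\end{gather*}
Moreover, $\|v\|_{\omega}$ is the largest of the norms of the Oseledets
components $v^{i}$ of $v$. We omit the base point when it is clear.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $\chi$ be the supremum of the admissible numbers. It is positive by
(P.2). If $\Gamma$ is a Lipschitz constant for $f$, then
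\[
 d(y_{-k}(\omega),y_{-k}(\omega'))\;\geq\;
 \Gamma^{-k}d(\pi\omega,\pi\omega')\;,
\]
so (P.3) shows that $\chi$ is finite. For the moment we set
$E_{\chi}=\{0\}$ if $\chi$ is not an exponent.

Choose $\beta>0$ such that $2\beta<\alpha\chi$ and no exponent lies in
$(\chi,\chi+2\beta]$. Choose $\epsilon>0$ such that $3\epsilon<\beta$
and $3\epsilon<\chi-\chi_{i}$ for every $\chi_{i}<\chi$. Fix a typical
$\omega$. Below, the implied constants depend measurably on $\omega$,
but not on $k$, nor on $\omega'$ outside a $\Prob_{\omega}$-null set.

Since $\chi-\epsilon$ is admissible, for $k\geq k_{0}(\omega)$ we can
write $y_{-k}(\omega')=\exp_{y_{-k}(\omega)}(u_{k})$ with
$|u_{k}|=O(e^{-(\chi-\epsilon)k})$. As $f$ is $C^{1+\alpha}$,
\begin{equation}
 u_{k}\;=\;A_{\sigma^{-k-1}\omega}\,u_{k+1}+e_{k}\;,\qquad
 |e_{k}|=O(|u_{k+1}|^{1+\alpha})\;.
 \label{eq:recursion}
\end{equation}
We have $(1+\alpha)(\chi-\epsilon)-\epsilon\geq\chi+\beta$, and hence
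$\|e_{k}\|=O(e^{-(\chi+\beta)k})$. We now
solve~(\ref{eq:recursion}) in each Oseledets space.

Suppose first that $\chi_{i}>\chi$, so that $\chi_{i}>\chi+2\beta$.
Then
\[
 \|u_{k+1}^{i}\|\;\leq\;e^{-(\chi+2\beta-\epsilon)}
 \big(\|u_{k}^{i}\|+\|e_{k}\|\big)\;,
\]
and iteration gives $\|u_{k}^{i}\|=O(e^{-(\chi+\beta)k})$.

Suppose next that $\chi_{i}\leq\chi$, and put
$z_{k}^{i}=A_{\sigma^{-k}\omega}^{k}u_{k}^{i}\in E_{i}(\omega)$.
By~(\ref{eq:recursion}),
\[
 \|z_{k}^{i}-z_{k+1}^{i}\|\;=\;\|A_{\sigma^{-k}\omega}^{k}e_{k}^{i}\|
 \;=\;O(e^{-(\beta-\epsilon)k})\;.
\]
So $z_{k}^{i}$ converges, uniformly in $\omega'$, to a bounded limit
$L^{i}$. Moreover,
\[
 u_{k}^{i}-A_{\omega}^{-k}L^{i}\;=\;
 \sum_{j\geq k}A_{\sigma^{-j}\omega}^{j-k}\,e_{j}^{i}\;,
\]
and the norm of this sum is at most a constant times
\[
 \sum_{j\geq k}e^{(\chi+\epsilon)(j-k)}e^{-(\chi+\beta)j}
 \;=\;O(e^{-(\chi+\beta)k})\;.
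\]
If $\chi_{i}<\chi$, then
$\|z_{k}^{i}\|=O(e^{(\chi_{i}-\chi+3\epsilon)k})$ tends to zero, so
$L^{i}=0$.

Let $\Pi$ denote the Oseledets projection onto $E_{\chi}$, and define
\[
 L_{\omega}(\omega')\;=\;\lim_{k\to\infty}
 A_{\sigma^{-k}\omega}^{k}\,\Pi\,
 \exp_{y_{-k}(\omega)}^{-1}\big(y_{-k}(\omega')\big)\;.
\]
Adding the estimates for the components gives~(i). The convergence is
uniform, and for large $k$ the $k$-th term is a Lipschitz function of
$y_{-k}(\omega')$, which gives~(ii). Shifting the index $k$ by one
gives~(iii).

Finally, suppose that $L_{\omega}$ vanished $\Prob_{\omega}$-almost
everywhere for almost every $\omega$. Then (i) would make $\chi+\beta$
admissible, contrary to the definition of $\chi$. This proves the last
assertion, and shows in particular that $\chi$ is a Lyapunov exponent.
\end{proof}

\end{document}
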